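\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\begin{document}

\title{The sum of degrees in triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta_3(n,m)$ be the largest integer $k$ such that every graph with $n$ vertices and $m>n^2/4$ edges has a triangle of degree sum at least $k$. Bollob\'as and Nikiforov found this function up to an additive constant for $m\ge\lfloor n^2/3\rfloor$. We find it, up to an additive constant, for all remaining $m$. In particular, solving a problem of Bollob\'as and Erd\H{o}s studied by Erd\H{o}s, Laskar and Fan, we show that
\[
\Delta_3\bigl(n,\lfloor n^2/4\rfloor+1\bigr)=s^*n+O(1),
\]
where $s^*=1.463877\ldots$ is an explicit algebraic number.
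\end{abstract}

\section{Introduction}

We write $d(v)$ for the degree of a vertex $v$ and $t_r(n)$ for the size of the $r$-partite Tur\'an graph of order $n$. Let $\Delta_r(G)$ be the largest degree sum of an $r$-clique of $G$, or zero if there is none, and let $\Delta_r(n,m)$ be its minimum over all graphs of order $n$ and size $m$.

Confirming a conjecture of Bollob\'as and Erd\H{o}s, and extending work of Edwards \cite{Edw} and Faudree \cite{Fau}, Bollob\'as and Nikiforov \cite{BN} proved that $2rm/n\le\Delta_r(n,m)<2rm/n+r$ for $m\ge t_r(n)$. They pointed out that the range $t_{r-1}(n)<m<t_r(n)$ was open even for triangles.

The best known case is $m=\lfloor n^2/4\rfloor+1$, which is Problem 1033 in \cite{Blo}. Here Erd\H{o}s and Laskar \cite{EL} obtained a lower bound $(1+\varepsilon)n$, and Fan \cite{Fan} raised it to $21n/16$. The classical upper bound, $\Delta_3(n,m)\le4\sqrt{3m}-2n+O(1)$, comes from joining an independent set to a regular graph (see \cite{EL,Fan}). At the threshold it gives the constant $2(\sqrt3-1)=1.4641\ldots$. The related question of \cite{EL} on chordal subgraphs was settled by Gishboliner and Sudakov \cite{GS}.

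In this paper we determine $\Delta_3(n,m)$ in the whole missing range. Given $s$, set $\sigma=s-1$, write $\bar f=1-f$, and let
\begin{align*}
F(a,h,f)&=2a(1-a)+\bar fh(1-a)-\bar fa\,(a+2\bar fh-\sigma)-2f^2h^2,\\
\varphi(s)&=\max\{F(a,h,f):a\in\mathbb R,\ 0\le h\le1/3\le f\le1\}.
\end{align*}
We prove that if $n^2/4<m\le n^2/3$ and $\varphi(s)=2m/n^2$, with $s>s^*$, then
\begin{equation}\label{main}
sn\le\Delta_3(n,m)\le sn+O(1).
\end{equation}
Here $s^*=\max\{s:\varphi(s)=1/2\}$, and $s^*-1=0.463877\ldots$ is a root of
\begin{multline}\label{poly}
384\sigma^7+4432\sigma^6+17696\sigma^5-51272\sigma^4\\
+72168\sigma^3-55283\sigma^2+20478\sigma-2859.
\end{multline}

To the best of our recollection, a construction giving the upper bound $1.463877\ldots n$ at the threshold was reported in 2026 in the discussion of \cite{Blo}. We have not been able to consult it, and claim no priority for that bound. Our main result is the lower bound. Its proof uses weighted graphs and Lagrange multipliers, in the tradition of Motzkin and Straus \cite{MS} and Nikiforov \cite{Nik}.

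\subsection{Preliminary observations}

Taking $h=0$ and $f=1$ or $f=1/3$, we see that
\[
\varphi(s)\ge1/2,\qquad \varphi(s)\ge\varphi_0(s):=(2+s)^2/24\ge s/3 .
\]
Maximizing over $a$ gives
\begin{multline}\label{maxa}
4(2+\bar f)\bigl(\max_aF-\tfrac12\bigr)=\bar f(\bar f\sigma^2+4\sigma-2)+2\bar f\bigl(2-(2+\sigma)\bar f-2\sigma\bar f^2\bigr)h\\
+\bigl(\bar f^2(1+2\bar f)^2-8(2+\bar f)f^2\bigr)h^2 .
\end{multline}
Let $\sigma\ge0.4638$. If $0.656\le\bar f\le2/3$, the coefficient of $h$ is below $-0.02$ and that of $h^2$ is at most $4/81$, so $h=0$ is best. If $0<\bar f\le0.656$, the coefficient of $h^2$ is negative, and (\ref{maxa}) is nonpositive for all real $h$ precisely when
\[
8-16\sigma-(17-32\sigma+4\sigma^2)\bar f+(10-14\sigma+8\sigma^2)\bar f^2-4(1-\sigma+\sigma^2)\bar f^3\ge0 .
\]
For $\sigma\le0.464$ this cubic is positive at $0$ and $0.656$, and has its local minimum near $\bar f=0.54$, where the best $h$ is about $0.07$. The minimum decreases with $\sigma$ and changes sign between $0.463877$ and $0.463878$. The discriminant of the cubic is four times (\ref{poly}). This identifies $s^*$. Being convex, $\varphi$ increases strictly beyond $s^*$, and its right derivative at $s^*$ is positive.

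The following lemma is our only link with $\varphi$.

\begin{lemma}\label{alg}
Let $\delta,f,\Gamma_X,\Gamma_Y\ge0$ and $0\le c\le h_X,h_Y\le j\le1/3$. Set
\[
\Delta=\delta+2\Gamma_X+2fh_X,\quad D=\delta+2\Gamma_Y+2fh_Y,\quad z_X=j-h_X,\quad z_Y=j-h_Y,
\]
and suppose that $h_X+h_Y=j+c$, $\Delta+D=1+c$ and $\delta+c=\sigma$. Then
\[
\mathcal L:=(\Delta-fh_X)(D-h_Y)+(D-fh_Y)(\Delta-h_X)+(1+f)\delta j
\]
satisfies $\mathcal L-8\Gamma_X\Gamma_Y\le\varphi(s)-2NH$, where $H=\Gamma_Yz_X+\Gamma_Xz_Y$ and $N=\max\{0,\min\{3f-1,1/2\}\}$.
\end{lemma}

\begin{proof}
Put $\Phi(h)=F(a,h,f)$ with $a=\delta-(1-2f)h$. Comparing coefficients, we find that for every $h$,
\begin{multline*}
\mathcal L-8\Gamma_X\Gamma_Y=\Phi(h)-2(3f-1)\bigl(\Gamma_Y(h-h_X)+\Gamma_X(h-h_Y)\bigr)\\
-2f(1-2f)(h-h_X)(h-h_Y)-2f^2h(j-h).
\end{multline*}
If $f\le1/3$, take $h=c$ and use $\Phi(c)\le(1-a)(3a+\sigma)/2\le\varphi_0(s)$.

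If $f\ge1/3$, then $\Phi(h)\le\varphi(s)$ for $0\le h\le j$. For $f>1$ this holds because $\Phi(h)\le2a(1-a)+(f-1)h(2a-1)-2f^2h^2\le1/2$. For $f\le1/2$ take $h=j$. For $f>1/2$ the choice $h=j$ subtracts $H+(2f-1)(3H-2fz_Xz_Y)$ from $\Phi(h)$, while $h=\max\{h_X,h_Y\}$ subtracts at least $2f^2z_Xz_Y$. One of these is at least $H$.
\end{proof}

\section{Extremal weighted graphs}\label{ext}

A \emph{weighted graph} has vertex weights $\nu_v>0$ with sum $1$, and symmetric densities $W_{uv}\in[0,1]$, loops being allowed. Two vertices are adjacent if $W_{uv}>0$, and a triangle is a multiset of three pairwise adjacent vertices. We write $|S|$ for the weight of a set $S$, and put
\[
d(v)=\sum_u\nu_uW_{uv},\qquad E=\sum_v\nu_vd(v).
\]
We extend $W$ bilinearly to formal sums of vertices, identifying a triangle with the sum of its vertices.

Fix $s\in[1.4638,2)$. \emph{Until the end of Section \ref{deg} we assume, for a contradiction, that some weighted graph has $E>\varphi(s)$ and no triangle of degree sum above $s$.} Among such graphs on at most a given number of vertices, choose one maximizing $E$, which is possible by compactness. Subject to this, let it have as few vertices as possible.

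Let $\delta$ and $\Delta$ be its minimum and maximum degrees, so that $\Delta>s/3$. Call a triangle \emph{tight} if its degree sum is $s$, and an edge \emph{heavy} if its degree sum is $s-\delta$. We constantly use the following fact: \emph{a vertex adjacent to two vertices of a tight triangle has degree at most that of the third.}

\begin{lemma}\label{kkt}
There is a unique vertex $o$ of degree $\delta$; put $j=\nu_o$ and $p_v=W_{ov}$. There are multipliers $\mu_T\ge0$ on the tight triangles, with sum $\mu$, such that the numbers $\lambda_v=\nu_v^{-1}\sum_{T\ni v}\mu_T$ (counted with multiplicity) have the following properties.

(i) $L(v):=\sum_T\mu_TW(v,T)=2d(v)-\kappa$ for all $v$, where $\kappa=2E-s\mu$.

(ii) $\lambda_u+\lambda_v\le2$ for every edge $uv$. Also $\mu\le1/3$, and
\[
\Lambda:=2\kappa-2+3\mu=(1-3\mu)(4E-2)+3\mu(4E-1-2s/3)>\mu(s^2-2)/2 .
\]

(iii) $\ell:=\lambda_o=\max_v\lambda_v$ lies in $[1,2)$. With $w=2-\ell$, we have $p_v=1$ if $\lambda_v<w$, and $p_v=0$ if $\lambda_v>w$.

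(iv) $\Delta+2\delta<s$ and $c:=\sigma-\delta>0$. A heavy edge $uv$ has $o$ as its only common neighbour, and $j(p_u+p_v)\ge j+c$. Some heavy edge has an end of degree $\Delta$.
\end{lemma}

\begin{proof}
Vary the weights and the positive densities. Scaling down $W$ strictly decreases every tight degree sum, and the other constraints are linear, so the Karush--Kuhn--Tucker conditions hold. The derivatives in $\nu_v$ show that $2d(v)-L(v)$ is constant, and averaging gives (i). The derivative in $W_{uv}$ has the sign of $2-\lambda_u-\lambda_v$, which gives the first claim of (ii). Hence $1\ge\sum_T\mu_T\sum_{v\in T}1/\lambda_v\ge3\mu$. The bound on $\Lambda$ follows from $E>1/2$ and $E>\varphi_0(s)$.

In particular $\kappa>0$, so there are no isolated vertices. For any $u,v$,
\begin{equation}\label{cn}
\sum_z\nu_z(2-\lambda_z)(W_{uz}+W_{vz}-1)=\Lambda>0 .
\end{equation}
Thus every edge lies in a triangle. So it has degree sum at most $s-\delta$, and $\Delta+2\delta\le s$. Equality in the latter would give $E\le(1-\Delta)\Delta+\Delta(s-\Delta)/2\le\varphi_0(s)$.

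Consequently, new adjacencies at a vertex of degree $\delta$ create no forbidden triangle. Two such vertices could be merged by averaging, so there is only one. The only common neighbour of a heavy edge is now $o$. Choose the multipliers afresh, allowing all $W_{ov}$ to vary as well. The tight triangles are the same, so (i) and (ii) persist, and we obtain the claims about $p_v$. If $\lambda_u>\ell$, every neighbour $v$ of $u$ has $p_v=1$, whence $d(u)\le\delta$, which is impossible. If $\ell<1$, then $\delta=1$, which is also impossible.

Thus $o$ is in a tight triangle, and heavy edges exist. For a heavy edge $uv$ we have $\sum_z\nu_z(W_{uz}+W_{vz}-1)=c$, and only the term $z=o$ is positive. So $j(p_u+p_v)\ge j+c$, and (\ref{cn}) gives $wc\ge\Lambda>0$. Hence $\ell<2$, $c>0$ and $L(u)+L(v)=2c+3\mu-\Lambda>3\mu$.

Finally, suppose that no heavy edge has an end of degree $\Delta$, and let $d(z)=\Delta$. No vertex of degree $\Delta$ is adjacent to $u$ or $v$, or lies in a tight triangle with $o$. Therefore $W(u+v,T)+2W(z,T)$ is at most $2+4$ if the tight triangle $T$ has a vertex of degree $\Delta$, and at most $4+2$ otherwise. Summing gives $2(L(u)+L(v))\le6\mu$, a contradiction.
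\end{proof}

From now on $T$ denotes a triangle with $\mu_T>0$. Among the heavy edges $xy$ with $d(x)=\Delta$, fix one minimizing $p_x+p_y$. Set $D=d(y)$, $e(v)=d(v)-\delta$, and
\[
\alpha=\frac{e(x)}2,\quad\beta=\frac{e(y)}2,\quad\zeta=\ell-1,\quad r=\frac\ell w,\quad\Theta=\frac1w-\frac1\ell=\frac{2\zeta}{w\ell}.
\]
The values of $e$ on $T$ are written $e_1\ge e_2\ge e_3$; their sum is $2\alpha+2\beta$.

\medskip\noindent\emph{Pieces.} Split the vertices $v\ne o$ into twins, dividing the multipliers proportionally, so as to obtain disjoint sets $N_x,N_y$ containing the proportions $W_{xv},W_{yv}$ of each $v\neq o$. Let $U$ consist of the remaining vertices other than $o$.

Put $n_v=1/\max\{\lambda_v,w\}$. Each occurrence of $v\ne o$ in a triangle $T$ receives a \emph{piece} of $v$ of weight $\mu_Tn_v$. What is left of $v$ is a \emph{free} piece. By Lemma \ref{kkt}(iii), the free pieces have total weight $\delta-L(o)/w$. For two pieces $u,v$ of one triangle,
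\begin{equation}\label{nn}
1/\ell\le n_v\le1/w,\qquad 1/n_u+1/n_v\le2,\qquad n_u+n_v\ge2 .
\end{equation}

\noindent\emph{Types.} We divide the pieces into two classes $X\supset N_y$ and $Y\supset N_x$. The pieces in $U$ go to $X$ unless stated otherwise below.
\begin{itemize}
\item Type 0: $o\in T$. The opposite edge is heavy, so it lies in neither $N_x$ nor $N_y$. We put one of its pieces in each class.
\item Type 1: $T$ has two vertices in $N_x$. The third has degree $\Delta$ and lies in $X$; call it the \emph{apex}.
\item Type 3: $T$ misses $N_x$ and $e_3\ge2\beta$. All its pieces lie in $X$. This type occurs only if $\alpha\ge2\beta$, that is, $D\le s/3$.
\item Type 2: all other $T$. These get exactly one piece in $Y$, the \emph{apex}. If $T$ misses $N_x$, then it meets $U$, since $e_3<2\beta$, and we put one such piece in $Y$.
\end{itemize}
A triangle of type 1, 2 or 3 is \emph{exceptional} if it meets $U$, and \emph{ordinary} otherwise. The apex of an ordinary triangle of type 2 has degree $D$.

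Let $\mu_i$ be the total multiplier of type $i$, so that $\mu_0=\ell j$. Put
\begin{gather*}
P=\mu_1-\mu_3,\quad Q=\mu_2+2\mu_3,\quad M=\mu_2+\tfrac32\mu_3,\quad B=(\mu-L(o))/4,\\
h_X=\Delta-|Y|=jp_x-|U_Y|,\qquad h_Y=D-|X|=jp_y-|U_X|,
\end{gather*}
where $U_X=U\cap X$ and $U_Y=U\cap Y$. Then $h_X+h_Y=j+c$. Also $z_X=j-h_X\ge|U_Y|$ and $z_Y=j-h_Y\ge|U_X|$.

Let $\Omega_X\ge0$ be $\ell|U_X|$ minus the sum of $\mu_T$ over the non-free pieces in $U_X$. Define $\Omega_Y$ likewise, and let $\Omega=\Omega_X+\Omega_Y$. Counting pieces gives
\begin{equation}\label{ab}
\begin{aligned}
L(x)-\mu&=4\alpha-4B=P+\ell h_X+\Omega_Y,\\
L(y)-\mu&=4\beta-4B=Q+\ell h_Y+\Omega_X ,
\end{aligned}
\end{equation}
and adding these yields $wc=\Lambda+\Omega$.

In each exceptional $T$ mark one piece $u\in U$, and put $\psi_T=\ell n_u-1\ge0$. For type 2, mark the apex if its degree exceeds $D$, and a piece in $X$ if the apex has degree less than $D$. Both choices are possible. The sums of $\mu_T\psi_T$ over the marks in $X$ and in $Y$ are at most $\Omega_X$ and $\Omega_Y$, respectively.

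Call $T$ \emph{equilateral} if all its degrees equal $s/3$, and let $\mathcal E$ be the set of equilateral triangles of type 3. Define $t_T$ and $h_T$ by
\[
\begin{array}{c|cccc}
&\text{type }0&\text{type }1&\text{types }2,3,\text{ not in }\mathcal E&\mathcal E\\\hline
t_T&0&\beta-e_3&\alpha-e_3&0\\
h_T&h_X+h_Y&h_X&h_Y&0
\end{array}
\]
and let $\pi_T=jW(o,T)-h_T$. By the choice of $xy$, ordinary triangles of types 1 and 2 have $\pi_T\ge|U_Y|$ and $\pi_T\ge0$ respectively, and $n_v=1/w$ at the apex.

For type 0, both pieces have $n_v=1/w$, and $\pi_T\ge0$; moreover $\pi_T\ge|U|$ if $T$ misses $U$. Let those meeting $U$ have total multiplier $\mu'$. Then $|U|\ge\mu'/w+\sum_{\rm exc}\mu_T(1+\psi_T)/\ell$, where the sum is over the exceptional triangles. As $|U|\le j$, we get
\begin{equation}\label{credit}
\sum_{\text{type }0}\mu_T\pi_T\ge(\ell j-\mu')|U|\ge j\sum_{\rm exc}\mu_T(1+\psi_T).
\end{equation}
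Hence the sum of $\mu_T\pi_T$ over types 0, 1, 2 is nonnegative, and so
\begin{equation}\label{Lo}
L(o)\ge\ell(j+c)+(\mu_1h_X+\mu_2h_Y)/j\ge\ell j+c(\mu-\mu_3)/j .
\end{equation}

\section{Pairs of tight triangles}

In this section we count adjacencies between triangles in order to bound
\[
Z=\sum_T\mu_T\Bigl(t_T-\frac{\ell\pi_T}4\Bigr)+\frac{(\mu_0+\mu_1)\Omega_Y+\mu_0\Omega_X}4 .
\]
Let $\mu_{\mathcal E}$ be the total multiplier of $\mathcal E$, and $\mu_3'=\mu_3-\mu_{\mathcal E}$. Put $g_T=t_T$ for ordinary triangles of type 2, and $g_T=(e_2-e_3)/2$ otherwise. Note that $g_T=t_T$ for type 1 too.

\begin{lemma}\label{pairs}
(i) $Z\le\mu_1M/2$.

(ii) Let $0\le\theta<\beta$, and call $T$ high if $e_3>\theta$. Let $\mu_1^+$, $\mu_2^+$ and $\mu_3^{\rm exc}$ be the total multipliers of the high triangles of type 1, the high ordinary ones of type 2, and the exceptional ones of type 3. With $R^+=\mu_2^++(3\mu_3-\mu_3^{\rm exc})/2$,
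\[
Z\le\frac{\mu_1M-\mu_1^+R^+}2+\sum_{\rm high}\mu_Tg_T+\frac{\mu_1\mu_3'+\ell z_Y\mu_3}4 .
\]
\end{lemma}

\begin{proof}
\emph{Proof of (i).} List each $T\notin\mathcal E$ as $v_1,v_2,v_3$ in order of decreasing degree. If $T$ is equilateral and meets $N_x$, take $v_1\in N_x$. Put $\phi_T=v_1+v_2-v_3$ if $e_2>e_3$, and $\phi_T=v_1$ otherwise. Put $\phi_T=0$ on $\mathcal E$. We estimate
\[
K(T,T')=W(\phi_T,T')+W(\phi_{T'},T).
\]
A vertex of degree above $d(v_3)$ is adjacent to at most one of $v_1,v_2$. Hence $K\le3$ if $T'\in\mathcal E$. Let $T,T'\notin\mathcal E$.

If both $\phi_T$ and $\phi_{T'}$ have three terms, say with $e_3\le e_3'$, then $K\le2W(v_1+v_2,v_1'+v_2')\le4$.

If only $\phi_T$ has three terms and $e_3'>e_3$, then $K\le W(v_1+v_2,T'+\phi_{T'})\le4$. If instead $e_2'=e_3'\le e_3$, write $\phi_{T'}$ as the average of $v_1'\pm(v_2'-v_3')$. The preceding case, with the roles exchanged, again gives $K\le4$.

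If both have one term, then $K\le2+2$ unless both triangles are equilateral. In that event, if $D\le s/3$, both meet $N_x$. Since a vertex of degree $D$ in $N_x$ has no neighbour in $N_x$, we still have $K\le4$.

If $D>s/3$, the equilateral triangles are exceptional, so their total multiplier is at most $\ell|U|\le\mu_0$. Two of them have $K\le6$, while one of them and a triangle of type 0 have $K\le2+1$. This saving covers the excess.

Summing over all pairs, we obtain $\sum_T\mu_TL(\phi_T)\le(\mu-\mu_{\mathcal E})(2\mu+\mu_{\mathcal E})$. Outside $\mathcal E$ we have $L(\phi_T)=L(x)+L(y)-L(o)-4e_3$. Therefore
\begin{multline*}
4\sum_T\mu_Tt_T\le\mu_0\bigl(2\mu+\mu_{\mathcal E}+L(o)-L(x)-L(y)\bigr)\\
+\mu_1\bigl(2\mu+\mu_{\mathcal E}-L(x)\bigr)+(\mu_2+\mu_3')\bigl(2\mu+\mu_{\mathcal E}-L(y)\bigr).
\end{multline*}
Substituting (\ref{ab}) gives
\begin{equation}\label{Z}
4Z\le2\mu_1M-(\mu_2+\mu_3')\mu_3' .
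\end{equation}

\emph{Proof of (ii).} For high $T\notin\mathcal E$, replace $\phi_T$ by a single vertex: the apex if $T$ is ordinary of type 2, and $v_1$ otherwise. This lowers $L(\phi_T)$ by $4g_T$. The bounds on $K$ persist, except that such an apex may be adjacent to all three vertices of a triangle of type 3. The resulting excess is at most $\mu_2\mu_3'$, which is absorbed by the last term of (\ref{Z}).

Now let $T$ be high of type 1, with apex $v$. Let $T'$ be high and ordinary of type 2, with apex $v'$. The only possible neighbour of $v'$ in $T$ is $v$. If $vv'$ is an edge, it is heavy, and $W(v,T')\le1$. So $K\le2$ in either case, a saving of $2$.

Every $T'$ of type 3 is high and has no vertex of degree $\Delta$. Thus $W(v,T')\le1$, and $W(v,T')=0$ if both triangles are ordinary, because then $vy$ is heavy. The saving is therefore at least $3$, less one for each of the following that holds: $T'\notin\mathcal E$; $T'$ is exceptional; $T$ is exceptional. The exceptional triangles of type 1 have total multiplier at most $\ell|U_X|\le\ell z_Y$, and (ii) follows.
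\end{proof}

\section{Bounds on the parameters}

\begin{lemma}\label{num}
(i) $\zeta<0.473$ and $4B\ge(2\zeta-1)c$.

(ii) If $\zeta\ge0.36$ and $\mu_3=0$, then $B>0$ and $5\ell j+16B\ge\mu$.

(iii) If $\zeta\ge0.414$, then $B,P>0$, $\ \mu_3\le0.11\mu$, $\ 0.171\mu\le\ell c\le\ell j\le0.65\mu$, and
\[
\min\Bigl\{\frac12,\ \frac{3\zeta-1}4+\frac{3B}j\Bigr\}P\ge\ell(\Theta-1)\Bigl(P+\frac32\mu_3\Bigr).
\]
\end{lemma}

\begin{proof}
In part (a) we find a lower bound for $B$, and in part (b) we compare it with (\ref{Lo}). Put $c_0=\Lambda/w=c-\Omega/w$ and $q=(7s-10)/(2+s)$. Both $q$ and $\Lambda/\mu$ exceed $0.0711$.

\emph{(a)} If $\mu_3>0$, then $\alpha\ge2\beta$, so (\ref{ab}) gives
\begin{equation}\label{three}
L(o)\ge3Q+2\ell c+3\ell z_X-\Omega_Y\ge3(Q+\ell z_X)+2\ell c_0 .
\end{equation}
By the first inequality here, or by (\ref{Lo}), in all cases
\[
6\mu_3\le L(o)-2\ell c\le2\sigma-2E+s\mu-(1+3r)\Lambda .
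\]
With $\Lambda$ as in Lemma \ref{kkt}(ii), the last expression is affine in $\mu$ and negative at $\mu=0$. So it is at most $3\mu$ times its value at $1/3$. Using $E>\varphi_0(s)$, we get
\[
6\mu_3\le\tfrac34\mu\bigl(8s-8-s^2-2r(s^2-2)\bigr)<\frac{3\mu(s^2-2)}{2q}(1-rq),
\]
where the last step is $(s-2)(9s^2-44s+44)>0$. Hence $rq<1$, and $\chi=2q/(w-\ell q)$ satisfies $\chi\mu_3\le c_0$.

Next we add up the weights. The sum $\sum_{v\in T}n_v$ equals $2+1/w+\zeta\Theta$ for type 0. It is at least $2+1/w$ for ordinary triangles of types 1 and 2, and at least $3$ for type 3. By (\ref{nn}), it is at least $2+1/w-\ell\psi_T/w^2$ for exceptional $T$. Thus
\[
w\ge w\delta-L(o)+(1+2w)\mu+2\zeta^2j-\zeta\mu_3-r\Omega .
\]
Put $\rho=(\kappa-2\mu)/2$. Using $2\delta=\kappa+\mu-4B$ and $s=1+c+\delta$, we rewrite this inequality and $E>\varphi_0(s)$ as
\[
w\rho\ge w\Lambda/2+2\ell B+2\zeta^2j-\zeta\mu_3-r\Omega,\qquad 2B>c-3\Lambda/2+q\rho .
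\]
On eliminating $\rho$, the coefficient of $\Omega$ is $(1-rq)/w>0$, and we obtain
\begin{equation}\label{B}
4B\ge(3\zeta-1)c_0+\chi\zeta\bigl(2\zeta(c_0+j)-\mu_3\bigr)\ge(2\zeta-1)c_0 .
\end{equation}
In particular $6\mu_3\le\mu-4B-2\ell c\le\mu$.

\emph{(b)} Put $b=4B/\mu$, $\eta=\ell j/\mu$ and $\tau=\mu_3/\mu$. If $\tau=0$ or $\zeta\ge0.414$, the bracket in (\ref{B}) is nonnegative. So, for $\zeta\ge\zeta_0$, monotonicity gives
\[
\ell c_0/\mu\ge C,\qquad b\ge b_0+b_1\eta-b_2\tau ,
\]
where $C=0.0711r$, $b_1=2\chi\zeta^2/\ell$, $b_2=\chi\zeta$ and $b_0=C(b_1+(3\zeta-1)/\ell)$ are evaluated at $\zeta=\zeta_0$ and $q=0.0711$. These constants, rounded in the safe direction, form the left part of the table. In particular $b>0$.
\[
\begin{array}{l|llll|c|ccc|c}
&&&&&\tau=0&\multicolumn{3}{c|}{\tau>0}&\\
\zeta_0&C&b_0&b_1&b_2&\eta\le&\eta\le&\tau\le&P/\mu\ge&V\ge\\\hline
.36&.151&.016&.049&&&&&&\\
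.414&.171&.0415&.071&.122&.65&.46&.11&.320&.093\\
.44&.182&.0558&.083&.137&.59&.42&.11&.368&.131\\
.45&.187&.0618&.088&.144&.55&.40&.074&.391&.173\\
.46&.192&.0681&.094&.150&.51&.38&.039&.414&.226\\
.473&.198&.0768&.102&.160&&&&&
\end{array}
\]

If $\tau=0$, then (\ref{Lo}) gives
\begin{equation}\label{A}
(1+b_1)\eta+C/\eta\le1-b_0 .
\end{equation}
In the first row this forces $\eta>0.19$, proving (ii).

Let $\tau>0$ and $\zeta\ge0.414$, and put $\xi=\ell z_X/\mu\le\eta-C$. By (\ref{Lo}) we have $b+C\le\mu_2/\mu+\tau+(1-\eta)\xi/\eta$. With (\ref{three}), this gives
\[
4b+5C+3\tau\le1+3\xi(1-2\eta)/\eta .
\]
The left side exceeds $1$, so $\eta<1/2$, and therefore
\begin{equation}\label{BB}
(6+4b_1)\eta+3C/\eta+9\tau/4\le4+C-4b_0 .
\end{equation}
Also, by (\ref{three}), $\tau\le(1-2C)/6$ and $P/\mu\ge1-\eta-(1-2C)/3$.

In the last row neither (\ref{A}) nor (\ref{BB}) has a solution. Together with (\ref{B}), this proves (i). In the four middle rows these inequalities give the listed bounds on $\eta$, $\tau$ and $P$, and hence, in both cases, the listed bounds on
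\[
V=\Bigl(\frac{3\zeta-1}{4\ell}+\frac{3b}{4\eta}\Bigr)\frac P{P+3\mu_3/2}.
\]
At $\zeta=.44,\,.45,\,.46,\,.473$ the increasing function $\Theta-1$ is less than $.092$, $.129$, $.167$, $.219$, respectively. So $V\ge\Theta-1$. Since also $\ell(\Theta-1)(1+3\mu_3/2P)<1/2$, (iii) follows.
\end{proof}

\section{Degree sums in triangles}\label{deg}

We can now prove the lower bound in (\ref{main}).

\begin{theorem}\label{lower}
Let $s^*\le s<2$. Every graph of order $n$ and size $m>\varphi(s)n^2/2$ contains a triangle of degree sum greater than $sn$.
\end{theorem}

\begin{proof}
A counterexample with all weights $1/n$ satisfies the assumption of Section \ref{ext}. So it suffices to show that the weighted graph chosen there has $E\le\varphi(s)$. In part (a) we bound $E$ by a sum over triangles, and in part (b) we estimate its terms. Parts (c) and (d) finish the cases $\Theta\le1$ and $\Theta>1$.

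\emph{(a)} Put $\vartheta=\min\{\Theta,1\}$ and
\begin{gather*}
f=\min\Bigl\{\frac{\beta-\vartheta M/4}{h_Y},\ \frac{\alpha-\vartheta\max\{P,0\}/4}{h_X}\Bigr\},\\
\Gamma_X=\alpha-fh_X\ge0,\qquad\Gamma_Y=\beta-fh_Y\ge0,\qquad\gamma=(f-\zeta/2)/w .
\end{gather*}
Then $(\Gamma_Y-\vartheta M/4)(\mu_1-4\Gamma_X)\ge0$, that is,
\begin{equation}\label{price}
2\mu_1\Gamma_Y+2\vartheta M\Gamma_X-\vartheta\mu_1M/2\ge8\Gamma_X\Gamma_Y .
\end{equation}
We claim that
\begin{equation}\label{f}
f\ge2\zeta/3,\qquad\text{and}\qquad f\ge\ell/4+B/j\ \text{ if }B,P\ge0 .
\end{equation}
By (\ref{ab}) and Lemma \ref{num}(i), the first ratio defining $f$ is at least $\ell/4+B/h_Y\ge3\zeta/4$. The second is bounded in the same way if $P\ge0$. If $P<0$, it equals $\alpha/h_X\ge\zeta/\ell$. Indeed, $2\ell\alpha=\sum_v\nu_v(\lambda_v-w)(W_{xv}-p_v)$ is a sum of nonnegative terms, and the term $v=o$ is $2\zeta jp_x$. This proves (\ref{f}), and $\gamma\ge0$.

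Put $t_0=(2\beta-\alpha)/3$. If $\zeta\ge0.36$, then
\begin{equation}\label{t0}
t_0\le fj .
\end{equation}
Indeed, if $t_0>0$, then $\mu_3=0$, and by (\ref{ab}) and Lemma \ref{num}(ii),
\[
24t_0\le4(\alpha+\beta)\le\mu+\ell j+8B\le6\ell j+24B\le24fj .
\]

Let the \emph{cost} of a piece $v$ be $\Delta-d(v)-fh_X$ in $X$, and $D-d(v)-fh_Y$ in $Y$. With $\mathcal L$ as in Lemma \ref{alg}, the difference $\mathcal L-E$ is the weighted sum of the costs plus $fj\delta$. The free pieces have cost at least $-fj$ and total weight $\delta-L(o)/w$. Therefore
\[
\mathcal L-E+\Theta Z\ge\sum_T\mu_TS_T^0+\frac\Theta4\bigl((\mu_0+\mu_1)\Omega_Y+\mu_0\Omega_X\bigr),
\]
where
\[
S_T^0=\sum_{v\in T,\ v\ne o}n_v\,{\rm cost}(v)+\Theta t_T+\gamma\pi_T+fh_T/w .
\]
For type 0 we have $S_T^0=\gamma\pi_T$. Using (\ref{credit}), we distribute these terms and the $\Omega$-terms among the exceptional triangles. Put $S_T=S_T^0$ for ordinary $T$. For exceptional $T$ put $S_T=S_T^0+\gamma j+fj\psi_T/w$, and add a further $\Theta\mu_1\psi_T/4$ if its mark is in $Y$. Then
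\begin{equation}\label{sum}
\mathcal L-E+\Theta Z\ge\sum_{\text{types }1,2,3}\mu_TS_T .
\end{equation}

\emph{(b)} We omit the subscript $T$.

\emph{Type 1.} The two pieces $u,u'$ in $Y$ have costs $\Gamma_Y\pm t$. Since $n_u+n_{u'}-2$ and $\Theta-|n_u-n_{u'}|$ are nonnegative, with sum at least $2/\ell-2+\Theta=\zeta\Theta$, we have
\begin{equation}\label{S1}
S\ge2\Gamma_Y+\zeta\Theta\min\{t,\Gamma_Y\}+\gamma|U_Y| .
\end{equation}

\emph{Ordinary, type 2.} The pieces in $X$ have costs $\Gamma_X\pm t'$ with $0\le t'\le t$, so likewise
\begin{equation}\label{S2}
S\ge2\Gamma_X+\zeta\Theta\min\{t,\Gamma_X\}.
\end{equation}

\emph{Type 3.} The costs are $\Gamma_X+\alpha-e_i$, where $\sum_i(\alpha-e_i)=\alpha-2\beta\ge0$. So $S\ge3\Gamma_X$ on $\mathcal E$. In general $e_1+e_2\le2\alpha$ and at most one $n_v$ is below $1$, whence
\[
\sum_{v\in T}(n_v-1)(\alpha-e(v))\ge-\frac\zeta\ell(\alpha-e_3)-\frac\zeta w(\alpha-e_2).
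\]
Thus, outside $\mathcal E$,
\begin{equation}\label{S3}
S\ge3\Gamma_X+\zeta(e_2-e_3)/w+\Theta\ell h_Y/4 .
\end{equation}

\emph{Exceptional, type 2.} We claim that $S\ge2\vartheta\Gamma_X$. Let $v$ be the apex and $u,u'$ the other pieces. We use $\pi\ge-h_Y$.

\emph{Case 1: $e(v)=2\beta+k$ with $k\ge0$.} Let $e(u')=\alpha-t'\le e(u)$, so that $k/2\le t'\le t$. Then
\[
S\ge\Gamma_X(n_u+n_{u'})+\Theta t-(n_v-n_u)k-(n_u-n_{u'})t' ,
\]
and if $k>0$ we may add $\psi(fj/w+\Theta\mu_1/4)$, where $\psi=\ell n_v-1$. If $k\le t'$, the two subtracted terms total at most $(1/w-n_{u'})t'$, so
\begin{equation}\label{S4}
S\ge\Gamma_X(n_u+n_{u'})+(n_{u'}-1/\ell)t .
\end{equation}
If $k>t'$, they total $(n_v-n_{u'})t'+(n_v-n_u)(k-t')$. By (\ref{ab}), $k-t'\le\alpha-\beta\le(\mu_1+\ell j)/4$. For $\Theta>1$ we again get (\ref{S4}), as $n_v-n_u\le\psi/\ell$. For $\Theta\le1$, since $k-t'\le t'$, they exceed $\Theta t'$ by at most
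\[
(2n_v-2-\Theta)(k-t')\le\zeta\psi(\mu_1+\ell j)/4\ell .
\]
The added term covers this, so $S\ge2\Gamma_X$.

\emph{Case 2: $e(v)<2\beta$.} Let $u$ be the mark. Order $n_u,n_{u'},n_v$ as $n_+\ge n_0\ge n_-$, and put $\varepsilon=\Theta-n_++n_-\in[0,\Theta]$. The numbers
\[
e(u)-\alpha,\qquad e(u')-\alpha,\qquad e(v)-\beta
\]
have sum $\beta$. If $t<0$, each is at least $-t$. If $t\ge0$, their negative parts total at most $t$: the first two are not both negative, and any two values of $e$ on $T$ have sum at least $2\beta$. In either case their sum, weighted by $n_u,n_{u'},n_v$, is at most $\beta n_++(n_+-n_-)t$. As $\beta\le\alpha\le\Gamma_X+fj$,
\[
\beta n_+\le(\Gamma_Y+fh_Y)n_v+(\Gamma_X+fj)(n_+-n_v).
\]
Substituting, and using $n_--1/\ell\le\psi/\ell$ and $z_Y\le j$, we obtain
\begin{equation}\label{S5}
S\ge\Gamma_X(n_0+n_-)+\varepsilon(t+fj)+z_Y\Bigl(f(n_v+\Theta\psi)-\frac\zeta{2w}\Bigr).
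\end{equation}

Since $t\ge-t_0$, the middle term is nonnegative for $\zeta\ge0.36$, by (\ref{t0}). For $\zeta<0.36$ it is at least $-\Theta\Gamma_X/3\ge-2(1-\Theta)\Gamma_X$, because $t_0\le(\Gamma_X+fj)/3$.

The last term is nonnegative. Indeed, if $\Theta\le1$, that is, $\zeta\le\sqrt2-1$, then by (\ref{nn}),
\[
n_v+\Theta\psi\ge\min\{2-1/\ell,\ 1/\ell+2\zeta\Theta\}\ge3/(4w),
\]
and $f\ge2\zeta/3$. If $\Theta>1$, then $f\ge\ell/4$, so $\zeta/2w\le f\Theta<1.219f$. By (\ref{nn}) and the Cauchy--Schwarz inequality, $n_v+\Theta\psi\ge n_v+\sqrt2n_u-1>1.39$. So the last term is at least $0.17fz_Y$. This proves the claim.

\emph{(c)} By part (b), the right side of (\ref{sum}) is at least $2\mu_1\Gamma_Y+2\vartheta M\Gamma_X$. Lemma \ref{pairs}(i), (\ref{price}) and Lemma \ref{alg} now give
\begin{equation}\label{crude}
E\le\varphi(s)-2NH+(\Theta-\vartheta)\mu_1M/2 .
\end{equation}
This finishes the proof if $\Theta\le1$.

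\emph{(d)} Let $\omega=\Theta-1>0$. Then $\Gamma_X\ge P/4$, $\Gamma_Y\ge M/4$ and $\gamma\ge1/4$. By (\ref{f}) and Lemma \ref{num}(iii),
\begin{equation}\label{NH}
2NH\ge\frac{\omega\ell}2\Bigl(Mz_X+\bigl(\mu_1+\tfrac12\mu_3\bigr)z_Y\Bigr).
\end{equation}
Put $A_1=\mu_1-\ell z_X$ and $A_2=M-\ell z_Y$. By (\ref{crude}) and (\ref{NH}), we may assume that both are positive. We apply Lemma \ref{pairs}(ii) with $\theta=\ell j/4+B$. By (\ref{ab}),
\begin{equation}\label{th}
A_2\le4(\beta-\theta)\le\tfrac{16}3\Gamma_Y,\qquad\tfrac79A_1\le4(\alpha-\theta)\le4\Gamma_X .
\end{equation}
For the third inequality, note that $4(\alpha-\theta)\ge A_1-\mu_3$, and that $\mu_3>0$ implies $4(\alpha-\theta)\ge4\beta\ge2\mu_3+\ell c\ge3.5\mu_3$. As $\sqrt2-1<\zeta<0.473$, we also have
\[
\omega<0.219,\quad\zeta\Theta\ge2.6\omega,\quad0.914-1/\ell\ge\omega,\quad0.866-1/\ell\ge3\omega/4 .
\]

We first show that every high exceptional triangle of type 2 satisfies
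\begin{equation}\label{S6}
S\ge2\Gamma_X+\omega g_T .
\end{equation}
Here $t\le\Gamma_X$ by (\ref{th}). In Case 1 we have $g_T\le t$, and $n_u+2n_{u'}>2.914$ by (\ref{nn}), so (\ref{S4}) gives (\ref{S6}).

In Case 2 we have $g_T\le\frac34(t+t_0)$. Moreover, $t+t_0\le2\Gamma_X+fz_Y$. This is clear if $t_0\le0$. Otherwise $\mu_3=0$, and (\ref{Lo}), $j\le\mu/2$, (\ref{ab}) and $\alpha\ge\beta$ give
\[
4\theta\le\mu-2c\le2(P+\ell z_Y)\le8(\Gamma_X+fz_Y),
\]
while $t+t_0\le\frac23(\alpha+\beta)-\theta\le(4\Gamma_X+\theta)/3$. So we can write $t+t_0=k_1+k_2$, with $0\le k_1\le2\Gamma_X$ and $0\le k_2\le fz_Y$. By (\ref{S5}), (\ref{t0}) and (\ref{nn}),
\[
S-2\Gamma_X\ge k_1\Bigl(\frac{n_0+3n_-}2-1-\frac1\ell\Bigr)+0.17k_2\ge k_1\Bigl(0.866-\frac1\ell\Bigr)+0.17k_2 ,
\]
and (\ref{S6}) follows.

Now consider the excess of $S$ over $2\Gamma_Y+\gamma|U_Y|$, $2\Gamma_X$ or $3\Gamma_X$, according to type. By (\ref{S1}), (\ref{S2}), (\ref{th}) and (\ref{S6}), it is at least $\omega g_T$ for high triangles of types 1 and 2. If $T$ is not high, it is at least $\omega A_2/2$ for type 1, and at least $\omega A_1/2$ for ordinary $T$ of type 2. For type 3 outside $\mathcal E$ it is at least $\omega g_T+\omega\mu_1/4$, by (\ref{S3}), $\ell h_Y\ge0.171\mu$ and $\mu_1\le0.829\mu$. On $\mathcal E$ we have $g_T=0$.

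Let $R^-$ be the total multiplier of the ordinary triangles of type 2 that are not high. Write $\Theta Z=Z+\omega Z$ in (\ref{sum}), and bound the two terms by the two parts of Lemma \ref{pairs}. With (\ref{price}), this yields
\begin{multline*}
\mathcal L-E\ge8\Gamma_X\Gamma_Y+\gamma\mu_1|U_Y|-\frac{\omega\ell z_Y\mu_3}4\\
+\frac\omega2\Bigl(\mu_1^+R^++(\mu_1-\mu_1^+)A_2+R^-A_1-\mu_1M\Bigr).
\end{multline*}
We have $R^++R^-\ge M-\ell|U|\ge A_2-\ell|U_Y|$ and $A_1\le\mu_1$. Checking $\mu_1^+=0$ and $\mu_1^+=\mu_1$, we see that the last bracket is at least
\[
A_1A_2-\ell\mu_1|U_Y|-\mu_1M\ge-\ell\bigl(Mz_X+\mu_1z_Y+\mu_1|U_Y|\bigr).
\]
Since $\gamma\ge\omega\ell/2$, inequality (\ref{NH}) gives $\mathcal L-E\ge8\Gamma_X\Gamma_Y-2NH$. By Lemma \ref{alg}, $E\le\varphi(s)$, completing the proof.
\end{proof}

\section{Sharpness of the bound}

\begin{theorem}\label{upper}
For $s^*<s\le2$ and $m\le\varphi(s)n^2/2$ we have $\Delta_3(n,m)\le sn+O(1)$, uniformly in $s$.
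\end{theorem}

\begin{proof}
We first construct a weighted graph. If $\varphi(s)=\varphi_0(s)$, join an independent set to a set $R$ of weight $(2+s)/6$ that spans a regular graph of degree $(7s-10)/12$.

Otherwise let $(a,h,f)$ maximize $F$. For $h=0$ the maximum over $a$ is convex in $f$, and so at most $\max\{1/2,\varphi_0(s)\}$. Hence $h>0$ and $0<\bar f<0.656$. The derivative of (\ref{maxa}) at $h=1/3$ is largest when $\sigma=0.4638$ and $\bar f=2/3$, where it is negative. So the maximum is interior. With $k=a+2\bar fh-\sigma$, stationarity means
\[
4f^2h=\bar f\bigl(1-(1+2\bar f)a\bigr),\qquad\bar fak=4fh^2,\qquad\bar f(h+k)=2-(4+\bar f)a .
\]
These equations give $\bar f(h-k)=4F-2+(3-2s)\bar fa$. This is positive as in Lemma \ref{kkt}(ii), since $0<\bar fa\le1/3$. Thus $q=k/h$ lies in $(0,1)$. The equations also give
\[
\bar f^2q^2-(8f^2-\bar f^2)q+4f(3f-1)=0 .
\]
This quadratic is negative at $1$ and at $2f$. Hence $q<2f$, that is, $\bar fa>2h$.

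Take sets $A,I,J,R$ of weights
\[
a,\qquad(1-2f+4f/\bar f)h,\qquad h,\qquad2\bar fa-2(1+f)h ,
\]
which add up to $1$. Join $A$ completely to $I\cup R$, and $I$ completely to $J$. Join $A$ to $J$ with density $1-q$, and let $R$ span a regular graph of degree $\bar fh\le|R|/2$. The degrees in $A,I,J,R$ are
\[
1-a-k,\qquad a+h,\qquad a+(1-2f)h,\qquad a+\bar fh ,
\]
and their average is $F$. The triangles $AIJ$ and $ARR$ have degree sum $s$. Those inside $R$ have a smaller sum, as the first degree exceeds the last by $(\bar fa-\bar fh-(1+f)k)/2>0$.

By (\ref{maxa}), $F\le1/2+(s-3/2)\bar f/2+O(\bar f^2)$. Since $F>\max\{1/2,\varphi_0(s)\}$, it follows that $\bar f$, and with it $|R|\ge\bar f^2a$, is bounded away from zero.

In both constructions, round the class sizes and use almost regular graphs. This changes the degrees by $O(1)$ and loses $O(n)$ edges. These can be restored inside $R$, raising the degrees by $O(1)$. Finally, delete any surplus edges.
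\end{proof}

Applying Theorem \ref{lower} with values approaching $s$ from below, and then Theorem \ref{upper}, we obtain our main result.

\begin{corollary}
If $n^2/4<m\le n^2/3$ and $s>s^*$ satisfies $\varphi(s)=2m/n^2$, then
\[
sn\le\Delta_3(n,m)\le sn+O(1).
\]
In particular, $s^*n<\Delta_3(n,\lfloor n^2/4\rfloor+1)\le s^*n+O(1)$.
\end{corollary}

A numerical evaluation of $\varphi$, not used above, indicates that the four-part construction is needed only up to about $m=0.25013n^2$. Beyond that point the formula reduces to $4\sqrt{3m}-2n+O(1)$.

\end{document}
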